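\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb,enumitem,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\dif}{\mathop{}\!\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\ep}{\varepsilon}
\begin{document}

\title{Generator and exceptional times of the point set process of the Brownian net}
\author{Claude}
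\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The point set process of the Brownian net consists of Brownian particles which coalesce on contact and branch at infinite rate. We find its generator, prove that the martingale problem is well posed from every closed set, and identify its Dirichlet form. We use this to treat arbitrary exceptional events. A Borel family of configurations is never visited if its codimension exceeds $2$. If the codimension is less than $2$, the Hausdorff dimension of the set of visit times has essential supremum $1-\codim/2$. We then determine how large the point set can become. The largest number of intervals of length $\delta$ ever needed to cover it in a space-time window is $\log_2\log(1/\delta)+O(1)$. The times at which the $n$-th largest gap decays like $\exp(-q^n)$ have dimension $(q-2)/(2(q-1))$ for $q\ge2$, and an explicit series decides which lacunary gap sequences occur.
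\end{abstract}

\section{Introduction and main results}
\subsection{Introduction}
The Brownian net, constructed by Sun and Swart \cite{SS} and by Newman, Ravishankar and Schertzer \cite{NRS}, is the diffusive scaling limit of coalescing random walks with weak branching. The positions at time $t$ of the paths which leave a given closed set at time zero form the point set process $\xi_t$, also called the branching-coalescing point set. It is a Feller process, and the Poisson point process of intensity $2$ is a reversible law for it \cite{SS}. Its particles branch at infinite rate, and almost all offspring coalesce with their parent at once. There is therefore no branching rate to put in a generator. To our knowledge no generator or martingale problem was known for this process; the question has been raised in talks by Swart.

The infinite rate also creates exceptional times. The set $\xi_t$ is locally finite at each deterministic time, but Schertzer, Sun and Swart \cite{SSS} found a dense set of times at which it is not. Kou \cite{Kou1} proved that these times have Hausdorff dimension $1/2$. This leaves open what $\xi_t$ looks like at such times. In \cite{Kou2} Kou studied that question for the singular birth-death model, in which one parent is fixed at the origin and its offspring are independent Brownian excursions. This is the first generation of the Brownian fan of Hairer and Weare \cite{HW}. In that model the sum of a monotone function $\psi$ of the particles' distances to the origin is infinite at some time exactly when $\int_0\psi(x)/(x\log(1/x))\dif x$ diverges. The proof relies on the independence of the offspring. In the net every offspring branches again, and all of them interact.

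Our first object is the generator. We show that $\xi_t$ is a Brownian motion on the space of subsets of the line, in which the configurations with $n$ points are glued to those with $n+1$ points along the collisions. Branching appears as a first order term at the gluing.

Our second object is the class of all exceptional events. The Dirichlet form gives one formula for the dimension of the set of times at which $\xi_t$ has a given Borel property. The formula involves only the Lebesgue measure of sets of finite configurations.

Finally we describe the infinite configurations that occur. We obtain their maximal size up to an additive constant, their dimension spectrum, and an exact series test. The analogue for the net of Kou's integral test is a corollary.

The duality that we use is the empty interval method of ben-Avraham, Burschka and Doering \cite{BBD}. Garrod, Tribe and Zaboronski \cite{GTZ} used it to obtain Pfaffian formulae at fixed times; see also \cite{Sw}. Dirichlet forms on strata of different dimensions were used for another coalescing-fragmentating system by Konarovskyi and von Renesse \cite{KvR}. Our hitting estimates adapt the maximal inequality of Lyons and Zheng \cite{LZ}, the cutset and flow criteria of Nash-Williams \cite{NW} and Lyons \cite{Ly}, and the energy method familiar from dynamical percolation \cite{PS}.

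Section \ref{s:gen} identifies the generator, and Section \ref{s:hit} derives two hitting estimates from it. Section \ref{s:dim} proves the dimension formula. Section \ref{s:gap} treats the gaps.

\subsection{Main results}
Let $\mathcal N$ be the standard Brownian net. For a closed set $K\subseteq\R$ put
\[
\xi_t=\{\pi(t):\pi\in\mathcal N\text{ starts at time $0$ from a point of }K\}.
\]
We write $\pr_K$ for the law of this process and $P_t$ for its semigroup. Closed sets carry the Fell topology. Let $\K$ be the space of nonempty compact sets with the Hausdorff metric $d$. Identify the sets of $n$ points with $W_n=\{x_1<\dots<x_n\}$, and let $m$ be the measure on $\K$ which equals $2^n\dif x$ on $W_n$, $n\ge1$, and gives no mass to infinite sets.

For a function $F$ of finite sets put $F_n(x)=F(\{x_1,\dots,x_n\})$ on $\overline W_n$. Call $F$ \emph{smooth} if each $F_n$ is in $C^2(\overline W_n)$ and all partial derivatives of order $0$, $1$ and $2$ are bounded uniformly in $n$. For such $F$ and $x\in W_n$ define
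\begin{equation}\label{gen}
LF(x)=\frac12\Delta F_n(x)+\sum_{i=1}^n(\partial_{i+1}-\partial_i)F_{n+1}(x_1,\dots,x_i,x_i,\dots,x_n).
\end{equation}
The $i$-th term of the sum is the derivative of $F$ at $h=0+$ when $x_i$ is replaced by the pair $x_i\pm h$.

Let $\D_0$ be the class of smooth $F$ which vanish unless $A\subseteq[-R,R]$, for some $R$. Let $\D$ be the class of continuous functions $F$ of closed sets which are smooth and depend only on $A\cap[-R,R]$, for some $R$. For $F\in\D$, formula \eqref{gen} defines $LF(A)$ for every locally finite $A$, and $|LF(A)|\le C\,|A\cap[-R,R]|$.

Let $\Hs$ be the space of $F\in L^2(m)$ such that $F_n\in H^1(W_n)$, the trace of $F_{n+1}$ on each face $\{x_i=x_{i+1}\}$ is $F_n$, and
\[
\En(F,F):=\frac12\int|\nabla F|^2\dif m<\infty .
\]

\begin{theorem}\label{t:gen}\leavevmode
\begin{enumerate}[label=(\roman*)]
\item For every closed $K$, the point set process is the unique (in law) continuous process $\zeta$ of closed sets such that $\zeta_0=K$, $\E\int_0^T|\zeta_t\cap[-R,R]|\dif t<\infty$ for all $R,T$, and
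\[
F(\zeta_t)-\int_0^tLF(\zeta_s)\dif s\quad\text{is a martingale for every }F\in\D.
\]
\item The semigroup $P_t$ is symmetric on $L^2(m)$. Its Dirichlet form is $(\En,\Hs)$, and its generator is the closure of $(L,\D_0)$.
\end{enumerate}
\end{theorem}

For $O\subseteq\K$ let $O^r=\{A\in\K:d(A,O)<r\}$.

\begin{definition}
For $\A\subseteq\K$ and $\gamma\ge0$ let $M_\gamma(\A)=\inf\sum_ir_i^{-\gamma}m(O_i^{r_i})$, where the infimum is over countable covers of $\A$ by bounded sets $O_i$ and over radii $r_i\in(0,1]$. The \emph{codimension} of $\A$ is $\codim\A=\sup\{\gamma:M_\gamma(\A)=0\}$, with $\sup\emptyset=0$.
\end{definition}

\begin{theorem}\label{t:dim}
Let $K\in\K$, let $\A\subseteq\K$ be a Borel set, and put $\T(\A)=\{t>0:\xi_t\in\A\}$.
\begin{enumerate}[label=(\roman*)]
\item If $\codim\A>2$, then almost surely $\T(\A)$ is empty.
\item If $\codim\A\le2$, then almost surely $\dim\T(\A)\le1-\frac12\codim\A$.
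\item If $0\le s<1-\frac12\codim\A$ and $J\subseteq(0,\infty)$ is an interval of positive length, then with positive probability $\T(\A)\cap J$ is nonempty and has dimension at least $s$.
\end{enumerate}
\end{theorem}

We turn to the size of $\xi_t$. A \emph{gap} of a closed set is a bounded component of its complement. In the next two theorems $K$ is any closed set, $I$ is a bounded open interval, and $J$ is an open interval with compact closure in $(0,\infty)$. Let $g_1(t)\ge g_2(t)\ge\cdots$ be the lengths of the gaps of $\xi_t$ with both endpoints in $I$, completed by zeros. Let $N_\delta(t)$ be the least number of intervals of length $\delta$ that cover $\xi_t\cap I$. Let $E$ be the event that $\xi_t$ meets $I$ for some $t\in J$.

\begin{theorem}\label{t:loglog}
The following hold almost surely on $E$.
\begin{enumerate}[label=(\roman*)]
\item With $G_n=\sup_{t\in J}g_n(t)$, the limit $\lim_n2^{-n}\log(1/G_n)$ exists and lies in $(0,\infty)$.
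\item As $\delta\downarrow0$,
\[
\sup_{t\in J}N_\delta(t)=\log_2\log(1/\delta)+O(1).
\]
\item Let $\psi:[0,\infty)\to[0,\infty)$ be non-decreasing with $\psi(0)=0$. If
\begin{equation}\label{test}
\int_0^{1/2}\frac{\psi(x)}{x\log(1/x)}\dif x<\infty,
\end{equation}
then $\sum_n\psi(g_n(t))$ is bounded on $J$. Otherwise it is infinite on a subset of $J$ of dimension $1/2$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{t:spec}
Let $q\in[2,\infty)$. Almost surely on $E$, the sets
\[
\Big\{t\in J:\lim_n\big(\log\tfrac1{g_n(t)}\big)^{1/n}=q\Big\}\quad\text{and}\quad\Big\{t\in J:\liminf_n\big(\log\tfrac1{g_n(t)}\big)^{1/n}\le q\Big\}
\]
are nonempty, and both have Hausdorff dimension $\dfrac{q-2}{2(q-1)}$.
\end{theorem}

By Theorem \ref{t:loglog} no time has $q<2$. As $q\to\infty$ the dimension increases to the value $1/2$ of \cite{Kou1}. Theorem \ref{t:dim} does not decide whether a family of codimension exactly $2$ is visited. Our last result decides this for families with prescribed lacunary gaps.

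\begin{theorem}\label{t:wiener}
Let $K\in\K$ and $0<\ep_{n+1}\le\ep_n/16$ for $n\ge1$. With positive probability there is a time $t>0$ at which the $n$-th largest gap of $\xi_t$ has length in $[\ep_n,2\ep_n]$ for every $n$, if and only if
\begin{equation}\label{wiener}
\sum_{n\ge1}\frac{\ep_n}{2^n\,n!\,\ep_1\cdots\ep_{n-1}}<\infty .
\end{equation}
\end{theorem}

Throughout, $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2(m)$, and $\pr_m=\int\pr_K\,m(\dif K)$. We write $|\cdot|$ for the cardinality of a configuration and for the length of a union of intervals. The constant $C$ may change from line to line.

\section{Generator of the point set process}\label{s:gen}
\subsection{Duality}
We use three facts from \cite{SS}.
\begin{enumerate}[label=(N\arabic*)]
\item The process $\xi$ is Feller with continuous paths, and $\E_K|\xi_t\cap[a,b]|\le C(b-a)(1+t^{-1/2})$ (Theorem 1.11 and Proposition 1.12 there).
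\item A path of $\mathcal N$ cannot cross a left-most path from right to left, or a right-most path from left to right (Proposition 1.8 there). These extreme paths are Brownian motions with drift. Hence $\xi$ is continuous in $\K$ when $K\in\K$. Moreover, for closed $K$, the processes started from $K$ and from $K\cap[-M,M]$ almost surely agree on a given bounded space-time region for all large integers $M$.
\item Fix $a<b$ and $t>0$. Let $\hat r$ be the dual right-most path from $(a,t)$ and $\hat l$ the dual left-most path from $(b,t)$. Almost surely, $\xi_t$ meets $[a,b]$ if and only if $\hat r<\hat l$ on $[0,t]$ and $K$ meets $[\hat r(0),\hat l(0)]$. This is the wedge characterization (Theorem 1.10 there) together with the hopping argument in its proof. Read backward in time, finitely many dual paths form a strong Markov process in which $\hat r$ has drift $-1$, $\hat l$ has drift $+1$, and the paths are independent Brownian motions until two of them meet.
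\end{enumerate}

Let $W_0=\{\emptyset\}$. For $x\in\overline W_{2k}$ put $V(x)=\bigcup_{i\le k}[x_{2i-1},x_{2i}]$ and
\[
H^+_x(A)=\ind\{A\cap V(x)=\emptyset\},\qquad H^-_x(A)=\ind\{A\subseteq V(x)\}.
\]
A finite measure on closed sets is determined by the integrals of $H_x^+$ for almost every $x$ in each $W_{2k}$. Indeed, monotone limits then give the mass of $\{A\cap V=\emptyset\}$ for every finite union $V$ of compact intervals, and these events form a generating $\pi$-system. In the same way the $H^-_x$ determine finite measures on $\K$ and span a dense subspace of $L^2(m)$.

Let $X^\pm$ be the diffusion with generator $\G_\pm=\frac12\Delta\pm\sum_i(-1)^i\partial_i$ on each $W_{2k}$, in which two coordinates are deleted when they meet.

\begin{lemma}\label{l:dual}
We have $P_tH^\pm_x(K)=\E_xH^\pm_{X^\pm_t}(K)$, where $K$ is closed for the sign $+$ and $K\in\K$ for the sign $-$.
\end{lemma}
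\begin{proof}
Apply (N3) to each interval of $V(x)$, and use the strong Markov property at the first meeting of two dual paths. If they bound the same interval, that interval imposes no further condition. Otherwise two intervals touch, and by (N3) the conditional probability is that of missing the merged intervals in the remaining time. Induction on $k$ gives the formula for $+$.

For $-$, apply this formula to $[-M,x_1],[x_2,x_3],\dots,[x_{2k},M]$ and let $M\to\infty$. Endpoints play no role. By (N1) a fixed point is almost surely not in $\xi_t$, and the coordinates of $X_t^\pm$ almost surely avoid the countably many endpoints of the components of $\R\setminus K$.
\end{proof}

\begin{lemma}\label{l:uniq}
Let $u(t,x)$ be continuous on each $[0,\infty)\times\overline W_{2k}$ and grow at most exponentially in $x$, locally uniformly in $t$. Suppose that $u(t,\emptyset)$ is constant, that $u$ is unchanged when two equal neighbouring coordinates are deleted, and that $\partial_tu=\G_\pm u$ on $(0,\infty)\times W_{2k}$ in the sense of distributions. Then $u(t,x)=\E_xu(0,X^\pm_t)$.
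\end{lemma}
\begin{proof}
By hypoellipticity $u$ is smooth in the interior. It\^o's formula shows that $u(t-s,X^\pm_s)$ is a martingale up to the first collision. The boundary condition and induction on $k$ finish the proof.
\end{proof}

The next computation links \eqref{gen} with the dual process.

\begin{lemma}\label{l:calc}
For $\phi\in C_c^\infty(W_{2k})$ put $F^\pm_\phi=\int\phi(x)H^\pm_x\dif x$. Then $F^+_\phi\in\D$, $F^-_\phi\in\D_0$, and $LF^\pm_\phi=F^\pm_{\G_\pm^*\phi}$, where $\G^*_\pm$ is the formal adjoint.
\end{lemma}
\begin{proof}
The map $(A',x')\mapsto H^+_{x'}(A')$ is continuous at $(A,x)$ unless some $x_i$ is an endpoint of a component of $\R\setminus A$. So $F^+_\phi$ is continuous.

Call \emph{holes} the components of $V(x)$ for the sign $+$, and those of $\R\setminus V(x)$ for the sign $-$. For $A=\{a_1<\dots<a_n\}$ we have $H^\pm_x(A)=1$ when each hole lies in one of the intervals $(a_j,a_{j+1})$, where $a_0=-\infty$ and $a_{n+1}=\infty$. Summing over the ways to assign holes to intervals, we write $F^\pm_\phi(A)$ as a sum of terms
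\begin{equation}\label{term}
\int_{\R^{2k}}\phi(x)\prod_{j}\ind\{x_{p(j)}>a_j\}\ind\{x_{q(j)}<a_{j+1}\}\dif x .
\end{equation}
Here $j$ runs over the occupied intervals, $x_{p(j)}$ is the left end of the first hole in the interval, and $x_{q(j)}$ is the right end of the last. Infinite ends give no factor.

Each coordinate of $x$ is constrained at most once. Hence \eqref{term} is smooth in $a$, and differentiating an indicator in its $a$-variable amounts to differentiating $\phi$ in the constrained coordinate. The term vanishes near $a$ unless every occupied interval meets a fixed bounded set and has length at least some $\delta(\phi)>0$. Only boundedly many terms survive, so $F_\phi^\pm$ is smooth. The conditions involving $[-R,R]$ are clear.

When $a_j$ is split in two, the new interval is too short to hold a hole. So $L$ acts on \eqref{term} as $\frac12\partial^2+\partial$ in the left end and as $\frac12\partial^2-\partial$ in the right end of each occupied interval. If $a_j$ is an end of two occupied intervals there is also a mixed derivative, but it is zero because $\phi$ vanishes near $\{x_i=x_{i+1}\}$. Derivatives of $\phi$ in unconstrained coordinates integrate to zero. Thus $L$ replaces $\phi$ by $\frac12\Delta\phi+\sum_i\sigma_i\partial_i\phi$, where $\sigma_i=1$ for left ends of holes and $\sigma_i=-1$ for right ends. This is $\G^*_\pm\phi$.
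\end{proof}

\subsection{Dirichlet form, Theorem \ref{t:gen} (ii)}
\begin{proof}[Proof of Theorem \ref{t:gen} (ii)]
Traces are continuous on $H^1(W_n)$ and commute with normal contractions. So $(\En,\Hs)$ is closed and Markovian. It is densely defined since it contains every $F^-_\phi$. Let $T_t$ be its semigroup and $\mathcal L$ its generator.

Take $F\in\D_0$ and $G\in\Hs$, and apply Green's formula on each $W_{n+1}$. The face $\{x_i=x_{i+1}\}$ has outer normal $(e_i-e_{i+1})/\sqrt2$ and surface measure $\sqrt2\dif y$, $y\in W_n$. Its contribution to $\En(F,G)$ is therefore
\[
-\frac12\,2^{n+1}\int_{W_n}(\partial_{i+1}-\partial_i)F_{n+1}(y_1,\dots,y_i,y_i,\dots,y_n)\,G_n(y)\dif y .
\]
The sets of $n$ points in $[-R,R]$ have mass $(4R)^n/n!$, so all sums converge and $\En(F,G)=-\langle LF,G\rangle$. Thus $\mathcal L$ extends $(L,\D_0)$.

For $g\in L^2(m)$ put $u(t,x)=\langle g,T_tH_x^-\rangle$. Since $\langle H^-_x,H^-_y\rangle=e^{2|V(x)\cap V(y)|}-1$, the function $u$ satisfies the continuity, growth and boundary conditions of Lemma \ref{l:uniq}. By Lemma \ref{l:calc} it solves $\partial_tu=\G_-u$. Lemmas \ref{l:uniq} and \ref{l:dual} give $\langle g,T_tH^-_x\rangle=\langle g,P_tH^-_x\rangle$. For $0\le g\in L^1\cap L^2$ the measures $(T_tg)m$ and $(gm)P_t$ therefore agree. Hence $P_t$ is a version of $T_t$.

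Finally let $g$ be orthogonal to $(1-L)\D_0$, and put $v(x)=\langle g,H^-_x\rangle$. Lemma \ref{l:calc} gives $\G_-v=v$. Applying Lemma \ref{l:uniq} to $e^tv(x)$, we get $e^tv(x)=\langle g,T_tH_x^-\rangle$, which is bounded in $t$. So $v=0$ and $g=0$. This shows that $\D_0$ is a core.
\end{proof}

A function on $\K$ which is $\ell$-Lipschitz and has bounded support belongs to $\Hs$ and satisfies $|\nabla F|\le\ell$. This is because $d(\{x_i\},\{y_i\})\le|x-y|$. The next lemma lets us pass from $\pr_m$ to a given initial set.

\begin{lemma}\label{l:equiv}
For $K\in\K$ and $t>0$, the measures $P_t(K,\cdot)$ and $m$ have the same null sets.
\end{lemma}
\begin{proof}
Let $v(t,x)$ be the probability that $\xi_t$ meets each of the $n$ intervals of $V(x)$. By inclusion-exclusion and Lemma \ref{l:dual}, $\partial_tv=\G_+v$ on $W_{2n}$. So $w=\exp(nt+\sum_i(-1)^ix_i)\,v$ solves the heat equation. By (N1) it tends to zero on the faces $\{x_{2i-1}=x_{2i}\}$, which are mutually orthogonal. Near a point $(y_1,y_1,\dots,y_n,y_n)$ with $y\in W_n$, odd reflection in these faces extends $w$ to a smooth solution. Hence $v\le C\prod_i(x_{2i}-x_{2i-1})$ there, and the law of $\xi_t$ has a locally bounded density on $W_n$. As $\xi_t$ is almost surely finite, $P_t(K,\cdot)\ll m$.

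If $B$ is an invariant set for the semigroup, then $\ind_BF\in\Hs$ for all $F\in\Hs$. So $\ind_B$ is locally in $H^1$ and hence constant on each $W_n$, and the trace condition makes these constants equal. The semigroup is thus irreducible, and therefore positivity improving \cite[Chapter 2]{Ou}. If $m(B)>0$, then $P_{t/2}\ind_B>0$ almost everywhere. Integrating against $P_{t/2}(K,\cdot)\ll m$ gives $P_t(K,B)>0$.
\end{proof}

\subsection{Martingale problem, Theorem \ref{t:gen} (i)}
\begin{proof}[Proof of Theorem \ref{t:gen} (i)]
\emph{Existence.} Let $F\in\D$ and first let $K\in\K$. Take $\chi\in C_c^\infty(\R)$ equal to $1$ on $[-1,1]$, and put $F^M(A)=F(A)\chi(\min A/M)\chi(\max A/M)$. Then $F^M\in\D_0$, so part (ii) and Lemma \ref{l:equiv} give, for $0<s<t$,
\[
\E_KF^M(\xi_t)-\E_KF^M(\xi_s)=\int_s^t\E_KLF^M(\xi_u)\dif u .
\]
We have $|LF^M(A)|\le C(1+|A\cap[-R,R]|)$ uniformly in $M\ge1$. By (N1) we may let $M\to\infty$ and then $s\to0$. By (N2) and dominated convergence the resulting identity extends to every closed $K$. The Markov property turns it into the martingale property.

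\emph{Uniqueness.} Let $\zeta$ be a solution. Fix $s\ge0$ and a bounded variable $Z\ge0$ which is measurable with respect to the past at time $s$. Put $u(t,x)=\E[ZH^+_x(\zeta_{s+t})]$. By Lemma \ref{l:calc}, $\partial_tu=\G_+u$ in the sense of distributions. For a smooth probability density $\rho_\eta$ supported in $(0,\eta)$ put
\[
u_\eta(t,x)=\iint\rho_\eta(a)\rho_\eta(z)\,u\big(t+a,x+(z,\dots,z)\big)\dif a\dif z .
\]
This solves the same equation. At almost every time $\zeta$ is locally finite, and for a locally finite $A$ almost no $z$ satisfies $x_i+z\in A$. Hence $u_\eta$ is continuous up to the boundary and satisfies the boundary condition of Lemma \ref{l:uniq}. So $u_\eta(t,x)=\E_xu_\eta(0,X_t^+)$.

Let $\eta\to0$. We use the continuity of $\zeta$, the continuity of $H^+$ noted in the proof of Lemma \ref{l:calc}, and the fact that the coordinates of $X_t^+$ have no atoms. For each $t>0$ and almost every $x$ we get $u(t,x)=\E_xu(0,X^+_t)$. By Lemma \ref{l:dual} this says
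\[
\E[ZH^+_x(\zeta_{s+t})]=\E[Z\,P_tH_x^+(\zeta_s)].
\]
The $H_x^+$ determine measures, so $\zeta$ is Markov with semigroup $P_t$.
\end{proof}

\section{Hitting estimates}\label{s:hit}
Since $P_t$ is symmetric and conservative, $m$ is invariant and reversible. Bounded subsets of $\K$ have finite mass.

\begin{lemma}\label{l:upper}
Let $O\subseteq\K$ be bounded.
\begin{enumerate}[label=(\roman*)]
\item For $r>0$ and a bounded time interval $J$,
\[
\pr_m(\xi_t\in O\text{ for some }t\in J)\le C(1+|J|r^{-2})\,m(O^r).
\]
\item If $r_{n+1}\le r_n/2$, $m(O^{r_n})\to0$ and $\sum_nr_n^2/m(O^{r_n})=\infty$, then $\pr_m$-almost no path visits $O$.
\end{enumerate}
\end{lemma}
\begin{proof}
For continuous $F\in\Hs$ we have the Lyons--Zheng inequality
\begin{equation}\label{LZ}
\E_m\sup_{t\le\tau}F(\xi_t)^2\le C\big(\|F\|^2+\tau\En(F,F)\big).
\end{equation}
To see this, put $h=\tau/N$, $Y_i=\xi_{ih}$ and $D=P_hF-F$. The variables $\Delta_i=F(Y_{i+1})-P_hF(Y_i)$ and $\Delta_i'=F(Y_i)-P_hF(Y_{i+1})$ are forward and backward martingale differences, and
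\[
2F(Y_j)=2F(Y_0)+\sum_{i<j}(\Delta_i-\Delta_i')+D(Y_0)-D(Y_j).
\]
By the spectral theorem each of $\Delta_i$, $\Delta_i'$ and $D(Y_i)$ has second moment at most $2h\En(F,F)$. Use Doob's inequality, bound $\max_jD(Y_j)^2$ by the sum over $j$, and let $N\to\infty$. This gives \eqref{LZ}.

Let $F_r(A)=\min\{1,(2-2d(A,O)/r)^+\}$. It equals $1$ on $O$ and vanishes off $O^r$. Its gradient is at most $2/r$ and vanishes almost everywhere off $O^r\setminus O^{r/2}$. Applying \eqref{LZ} to $F_r$ gives (i).

For (ii) take $F=\sum_{n=N}^{N'}w_nF_{r_n}$, with weights $w_n$ of sum $1$ proportional to $r_n^2/m(O^{r_n})$. The gradients live on disjoint sets, so
\[
\En(F,F)\le2\Big(\sum_{n=N}^{N'}r_n^2/m(O^{r_n})\Big)^{-1},\qquad\|F\|^2\le m(O^{r_N}).
\]
Let $N'\to\infty$ and then $N\to\infty$ in \eqref{LZ}.
\end{proof}

For $s\in[0,1)$ and $h\in L^2(m)$ put $\|h\|_{(s)}^2=\langle h,(1-\mathcal L)^{s-1}h\rangle$. Theorem \ref{t:gen} (ii) and H\"older's inequality for the spectral measure give
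\begin{equation}\label{norm}
\|h\|_{(0)}=\sup\{\langle h,F\rangle:F\in\Hs,\ \|F\|^2+\En(F,F)\le1\},\qquad\|h\|_{(s)}\le\|h\|^s\|h\|_{(0)}^{1-s}.
\end{equation}

\begin{lemma}\label{l:lower}
Let $\A\subseteq\K$ be compact and let $J$ be a compact time interval of positive length. Let $f_0,f_1,\dots$ be bounded probability densities with respect to $m$, supported in one bounded set $O$. Suppose that
\[
\sup_n\|f_n\|_{(s)}<\infty\quad\text{and}\quad\sup\{d(A,\A):f_n(A)>0\}\to0 .
\]
Let $B$ be the event that $\{t\in J:\xi_t\in\A\}$ carries no nonzero measure of finite $s$-energy. Then $\pr_m(B^c)>0$, and
\[
\E_m\Big[\int_Jf_0(\xi_t)\dif t;\,B\Big]\le C_{O,J}\sup_n\|f_n-f_0\|_{(0)} .
\]
\end{lemma}
On $B^c$ the set $\{t\in J:\xi_t\in\A\}$ is nonempty and has dimension at least $s$.
\begin{proof}
For bounded $h$ supported in $O$, symmetry gives $\langle h,P_th\rangle\ge0$ and
\begin{equation}\label{second}
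\E_m\iint_{J^2}\frac{h(\xi_t)h(\xi_u)}{|t-u|^s}\dif t\dif u\le C_J\int_0^\infty t^{-s}e^{-t}\langle h,P_th\rangle\dif t=C_J\Gamma(1-s)\|h\|_{(s)}^2 .
\end{equation}
Let $Z_n$ be the mass and $Y_n$ the $s$-energy of the measure $f_n(\xi_t)\dif t$ on $J$. Then $\E_mZ_n=|J|$, $Z_n^2\le CY_n$ and $\sup_n\E_mY_n<\infty$. All $Z_n$ vanish unless $\xi$ visits $O$ during $J$, and this event has finite measure by Lemma \ref{l:upper}.

On $B$ we have $Z_n\ind\{Y_n\le\Lambda\}\to0$ for every $\Lambda$. Otherwise a subsequence of the measures would have a nonzero weak limit of energy at most $\Lambda$, and by continuity of $\xi$ this limit would be carried by $\{t:\xi_t\in\A\}$. By bounded convergence,
\[
\limsup_n\E_m[Z_n;B]\le\sup_n\E_m[Z_n;Y_n>\Lambda]\le C\Lambda^{-1/2}.
\]
So $\E_m[Z_n;B]\to0$. Since $\E_mZ_n=|J|$, we get $\pr_m(B^c)>0$. Also $\E_m[Z_0;B]\le\sup_n\E_m|Z_n-Z_0|$. The Cauchy--Schwarz inequality and \eqref{second} with $s=0$ give the last claim.
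\end{proof}

\section{Dimension of the exceptional times}\label{s:dim}
\subsection{Lower bound, Theorem \ref{t:dim} (iii)}
The cells of level $k\ge0$ are the intervals $[jr,(j+1)r)$, where $r=2^{-k}$. A \emph{pattern} $Q$ is a finite nonempty set of cells of one level. Let $|Q|$ be its number of cells and $c(Q)$ its number of \emph{runs}, that is, maximal blocks of consecutive cells. Let $Q_k(A)$ be the set of cells of level $k$ which meet $A$, and put $[Q]=\{A\in\K:Q_k(A)=Q\}$. Since $Q_{k+1}(A)$ determines $Q_k(A)$, the patterns form a forest in which $Q$ has $3^{|Q|}$ children.

\begin{lemma}\label{l:tame}
The family of $A\in\K$ with $\limsup_k|Q_k(A)|/k>0$ has $M_\gamma=0$ for every $\gamma$.
\end{lemma}
\begin{proof}
Fix $R$ and $\ep$, and let $O_k=\{A\subseteq[-R,R]:|Q_k(A)|>\ep k\}$. A point is at distance less than $r$ from at most three cells, so every member of $O_k^r$ has at least $\ep k/3$ points. Hence $m(O_k^r)\le\sum_{n\ge\ep k/3}(4R+4)^n/n!$ and $\sum_k2^{\gamma k}m(O_k^r)<\infty$. Thus $M_\gamma(\limsup_kO_k)=0$, and $M_\gamma$ is countably subadditive.
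\end{proof}

\begin{lemma}\label{l:frost}
Let $\A$ be Borel, $\codim\A<\gamma$ and $\ep>0$. There are $k_0$, $C$ and a probability measure $\mu$ on a compact subset of $\A$ such that every pattern $Q$ of level $k\ge k_0$ with $\mu[Q]>0$ satisfies
\[
|Q|\le\ep k\quad\text{and}\quad\mu[Q]\le Ce^{4\ep k}r^{c(Q)-\gamma}.
\]
\end{lemma}
\begin{proof}
By Lemma \ref{l:tame} and subadditivity, there are $k_0$ and a Borel set $\A'\subseteq\A$ with $M_\gamma(\A')>0$, whose members have the same pattern of level $0$ and satisfy $|Q_k(A)|\le\ep k$ for $k\ge k_0$. Put $w(Q)=(r/3)^{-\gamma}m([Q]^{r/3})>0$. Every cover of $\A'$ by sets $[Q]$ has total weight at least $M_\gamma(\A')$.

The runs of $Q$, enlarged by $r/3$ on each side, are disjoint. A member of $[Q]^{r/3}$ lies in their union and meets each of them. If the runs have $n_1,n_2,\dots$ cells, then
\[
m([Q]^{r/3})\le\prod_j(e^{4n_jr}-1)\le e^{4|Q|}r^{c(Q)}.
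\]
By inner regularity it is now enough to find a probability measure on $\A'$ with $\mu[Q]\le Cw(Q)$.

If $\inf_kw(Q_k(A))>0$ for some $A\in\A'$, take $\mu=\delta_A$. Otherwise let $\bar w(Q)$ be the minimum of $w$ over $Q$ and its ancestors. Let $\Omega$ be the set of rays of patterns from the common root along which $\bar w\to0$. Define the distance between two distinct rays as the value of $\bar w$ at their last common pattern. Then $\Omega$ is a complete separable ultrametric space, and $A\mapsto(Q_k(A))_k$ is a Borel injection of $\A'$ into it.

A subset of $\Omega$ of diameter $\delta>0$ consists of rays through one pattern of weight $\delta$, and each ray passes through patterns of arbitrarily small weight. So the image of $\A'$ has positive one-dimensional Hausdorff measure. By Howroyd's form of Frostman's lemma \cite{Ho}, an analytic set with this property in a complete separable metric space carries a probability measure with $\mu(S)\le C\diam S$ for all Borel sets $S$. The rays through $Q$ form a set of diameter at most $w(Q)$. Pulling $\mu$ back to $\A'$ finishes the proof.
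\end{proof}

\begin{proof}[Proof of Theorem \ref{t:dim} (iii)]
Choose $\gamma$ with $\codim\A<\gamma<2-2s$, and take $\mu$ from Lemma \ref{l:frost} with $\ep$ small. We consider only patterns of level $k\ge k_0$ with positive mass. Write $a\lesssim b$ for $a\le Ce^{C_0\ep k}b$, where $C_0$ is a numerical constant and $C$ is independent of $k$. Then
\begin{equation}\label{sumsq}
\sum_{Q\text{ of level }k}\mu[Q]^2r^{-c(Q)}\lesssim r^{-\gamma}.
\end{equation}
Let $\nu_Q$ be the law of the set which has one uniform point in the first cell of each run of $Q$, independently over runs. Let $f_k$ be the density of $\sum_Q\mu[Q]\nu_Q$. Its support is within distance $\ep k2^{-k}$ of the support of $\mu$. The measure $\nu_Q$ has density $(2r)^{-c(Q)}$ on a box, and two such boxes are equal or disjoint. At most $2^{\ep k}$ patterns share a box, since the run lengths form a composition of an integer at most $\ep k$. So \eqref{sumsq} gives
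\begin{equation}\label{L2}
\|f_k\|^2\lesssim r^{-\gamma}.
\end{equation}

Let $Q'$ be a child of $Q$. Each run of $Q$ contains one or more runs of $Q'$, the first of which begins inside its first cell. We turn $\nu_Q$ into $\nu_{Q'}$ in $c(Q')$ steps, treating one run of $Q$ at a time. First we move its point to a uniform position in the first cell of its first $Q'$-run. Then we add the points of its other $Q'$-runs from left to right, pulling each new point out of the preceding one.

Let $F\in\Hs$, and consider a step which ends with $j\le c(Q')$ points. One point moves within a run of $Q$ and passes no other point. The other $j-1$ points are independent and uniform on cells of length $r$ or $r/2$. By the trace condition, creating a point on top of an existing one does not change $F$. Integrating $\nabla F$ along the motion, we see that the step changes the mean of $F$ by at most
\[
(2/r)^{j-1}\int_D|\nabla F_j|\dif x,
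\]
where $D\subseteq W_j$ has volume at most $|Q|r^j$. Moreover $D$ is contained in the family $D(Q)$ of sets which have at most $\ep(k+1)$ points and meet the first cell of every run of $Q$. The Cauchy--Schwarz inequality gives
\[
|\nu_{Q'}(F)-\nu_Q(F)|\lesssim r^{1-c(Q')/2}\Big(\int_{D(Q)}|\nabla F|^2\dif m\Big)^{1/2}.
\]

A given set lies in $D(Q)$ for at most $2^{\ep(k+1)}2^{\ep k}$ patterns $Q$ of level $k$: choose the points that mark first cells, and then the run lengths. Each $Q$ has at most $3^{\ep k}$ children. Sum over $Q'$ with weights $\mu[Q']$, and use the Cauchy--Schwarz inequality and \eqref{sumsq}. We obtain
\[
|\langle f_{k+1}-f_k,F\rangle|\lesssim r^{1-\gamma/2}\En(F,F)^{1/2}.
\]
Together with \eqref{norm} and \eqref{L2} this gives $\|f_{k+1}-f_k\|_{(s)}\lesssim r^{1-s-\gamma/2}$, which is summable if $\ep$ is small enough.

Lemma \ref{l:lower} now shows that, with positive $\pr_m$-measure, the visit times in $[0,\tau]$ form a nonempty set of dimension at least $s$. Choose $u,\tau>0$ with $[u,u+\tau]\subseteq J$. The Markov property at time $u$ and Lemma \ref{l:equiv} transfer the conclusion to $\pr_K$.
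\end{proof}

\subsection{Upper bound, Theorem \ref{t:dim} (i) and (ii)}
\begin{proof}[Proof of Theorem \ref{t:dim} (i) and (ii)]
By Lemma \ref{l:equiv} it is enough to work under $\pr_m$ on a time interval $[0,\tau]$. Suppose $M_\gamma(\A)=0$ with $\gamma\le2$. Take a cover with $\sum_ir_i^{-\gamma}m(O_i^{r_i})<\eta$. If $\gamma=2$, Lemma \ref{l:upper} bounds the measure of the event that $\A$ is visited by $C_\tau\eta$. This proves (i).

If $\gamma<2$, cover $[0,\tau]$ for each $i$ by $\lceil\tau r_i^{-2}\rceil$ intervals of length $r_i^2$, and keep those during which $O_i$ is visited. The intervals kept cover the visit times of $\A$. By Lemma \ref{l:upper}, the sum of their lengths raised to the power $1-\gamma/2$ has mean at most
\[
C_\tau\sum_ir_i^{2-\gamma}r_i^{-2}m(O_i^{r_i})\le C_\tau\eta .
\]
So the visit times have zero Hausdorff content in dimension $1-\gamma/2$, which proves (ii).
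\end{proof}
This proof does not require $\A$ to be Borel. With Lemma \ref{l:tame} it shows that, almost surely, $\xi_t$ has Lebesgue measure zero for all $t>0$.

\section{Gaps at exceptional times}\label{s:gap}
By (N2) it suffices to prove Theorems \ref{t:loglog} and \ref{t:spec} for $K\in\K$. We shall use the following observation. If $d(A,A')<r$, then each gap of $A$ longer than $2r$ corresponds to a gap of $A'$ whose endpoints differ by less than $r$, and distinct gaps correspond to distinct gaps. In particular the length of the $n$-th largest gap is a $2$-Lipschitz function on $\K$.

\subsection{Existence of exceptional times}
Let $\ep_{n+1}\le\ep_n/16$ and $\kappa:=\sum_n\ep_{n+1}/\ep_n<\infty$. Let $S\subseteq W_j$ be a product of $j$ compact intervals of positive length, at mutual distances at least $6\ep_1$. One of these intervals is marked. Let $\A(S,\ep)$ be the compact family of sets that consist of one point in each unmarked interval and a compact set $A'$ with the following properties: $\min A'$ lies in the marked interval, $\diam A'\le3\ep_1$, and the $n$-th largest gap of $A'$ has length in $[\ep_n,2\ep_n]$ for every $n$. Put
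\[
\pi_n=2^n\,n!\,\ep_1\cdots\ep_n .
\]

\begin{lemma}\label{l:insert}
There are bounded probability densities $f_n$, with $f_0=\ind_S/m(S)$, whose supports lie within distance $3\ep_{n+1}$ of $\A(S,\ep)$ and which satisfy
\[
\|f_n-f_0\|_{(0)}^2\le C\sum_{k\ge1}\frac{\ep_k^2}{\pi_k},\qquad\|f_n-f_{n-1}\|_{(s)}\le C\frac{\ep_n^{1-s}}{\sqrt{\pi_n}} .
\]
The constant depends only on $m(S)$ and on upper bounds for $\kappa$ and $\ep_1$.
\end{lemma}
\begin{proof}
Put $\delta_n=\sum_{k>n}2\ep_k\le3\ep_{n+1}$. Let $A_0$ be uniform on $S$. Given $A_{n-1}$, choose $x$ uniformly among the marked point and the $n-1$ points added so far. Let $A_n=A_{n-1}\cup\{x+U_n\}$, where $U_n$ is uniform on $[\ep_n+\delta_n,2\ep_n]$.

Later steps shorten the gap created at step $n$ by at most $\delta_n$ in total, so its length stays in $[\ep_n,2\ep_n]$. Hence $A_n$ converges to a member of $\A(S,\ep)$ at distance at most $\delta_n$ from $A_n$.

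The last point added is the right end of the shortest gap, so $A_n$ determines its history. Each step preserves Lebesgue measure, and $m$ gains a factor $2$. Thus the density $f_n$ of $A_n$ is constant on a subset of $W_{j+n}$ of mass
\[
p_n=m(S)\prod_{k\le n}2k(\ep_k-\delta_k)\ge m(S)e^{-4\kappa}\pi_n .
\]

Let $D_n$ be the family of sets $A\cup\{x+v\}$, where $f_{n-1}(A)>0$, $x$ is one of the $n$ eligible points of $A$, and $0<v<2\ep_n$. This representation is again unique, so $m(D_n)=4n\ep_np_{n-1}$. For $F\in\Hs$, integrate $\nabla F$ along the motion of the new point from $x$ to $x+U_n$. The trace condition gives
\[
|\langle f_n-f_{n-1},F\rangle|\le\frac1{2np_{n-1}}\int_{D_n}|\nabla F|\dif m .
\]
Since $p_n\le2n\ep_np_{n-1}$, the Cauchy--Schwarz inequality yields
\[
|\langle f_n-f_{n-1},F\rangle|^2\le\frac{2\ep_n^2}{p_n}\int_{W_{j+n}}|\nabla F|^2\dif m .
\]
The sets $W_{j+n}$ are disjoint. So summing over $n$, with one more use of the Cauchy--Schwarz inequality, gives the first estimate. The second follows from \eqref{norm} and $\|f_n-f_{n-1}\|^2=1/p_n+1/p_{n-1}\le C/p_n$.
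\end{proof}

\begin{proposition}\label{p:exist}
Let $q\ge2$ and $s=(q-2)/(2(q-1))$. Almost surely on $E$, there are $\lambda<\infty$ and a nonempty subset of $J$ of dimension at least $s$ on which
\[
g_n(t)\ge\exp(-\lambda q^n)\ \text{ for all }n,\qquad\big(\log(1/g_n(t))\big)^{1/n}\to q .
\]
\end{proposition}
\begin{proof}
Fix a box $S$ whose marked interval lies in $I$, and a compact time interval $J'$. For a large integer $\lambda$ put $\ep_n=\exp(-\lambda q^n)$. If $\xi_t\in\A(S,\ep)$, then its gaps in $I$ are those of $A'$ together with at most $j-1$ longer ones. So $t$ has both stated properties.

Since $2-2s=q/(q-1)$, we have
\[
\frac{\ep_n^2}{\pi_n}\le\frac{\ep_n^{2-2s}}{\pi_n}=\frac{e^{-\lambda q/(q-1)}}{2^nn!}.
\]
By Lemma \ref{l:insert}, $\sup_n\|f_n\|_{(s)}<\infty$ and $\sup_n\|f_n-f_0\|_{(0)}\le Ce^{-\lambda/2}$. Apply Lemma \ref{l:lower} and let $\lambda\to\infty$. We find that for $\pr_m$-almost every path which spends positive time in $S$ during $J'$, the conclusion holds in $J'$ for some $\lambda$.

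This holds simultaneously for all $S$ and $J'$ with rational endpoints. By Lemma \ref{l:equiv} it holds under $\pr_K$ for $J'\subseteq J$. On $E$, continuity shows that $\xi_t$ meets $I$ for an open set of times in $J$, and $\xi_t$ is finite at almost all of these times. So $\xi$ spends positive time in one of these boxes during one of these intervals.
\end{proof}

\subsection{Nonexistence of exceptional times}
Fix an integer $R\ge1$. Say that a gap has \emph{class} $i$ if its length lies in $(R2^{-i},2R2^{-i}]$. Let $O(n,b,a)$ be the family of compact $A\subseteq[-R,R]$ which have $n+1$ distinct gaps such that the shortest has class $a$ and the classes of the other $n$ sum to $b$. Put $r_a=R2^{-a}/4$.

\begin{lemma}\label{l:volume}
The family $O(n,b,a)$ is empty unless $b\ge n\log_2(n/2)$ and $a\ge b/n$. Moreover
\[
m\big(O(n,b,a)^{r_a}\big)\le C_R^n(1+b/n)^n2^{-a-b}.
\]
\end{lemma}
\begin{proof}
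The product of the lengths of $n$ distinct gaps is at most $(2R/n)^n$, which gives the first claim. Fix the classes $i_1,\dots,i_{n+1}$ of the chosen gaps from left to right. There are at most $(n+1)\binom{b+n}n\le(n+1)e^n(1+b/n)^n$ choices. A set in the $r_a$-neighbourhood lies in $[-2R,2R]$ and has $n+1$ gaps, in this order, shorter than $\ell_k=4R2^{-i_k}$. Summing over its total number $N$ of gaps, we bound the mass of such sets by
\[
\sum_{N>n}2^{N+1}\binom N{n+1}\frac{(4R)^{N-n}}{(N-n)!}\prod_k\ell_k\le2\cdot4^ne^{16R}\prod_k\ell_k .
\]
Since $\prod_k\ell_k=(4R)^{n+1}2^{-a-b}$, the lemma follows.
\end{proof}

Almost surely there is an integer $R$ such that $\xi_t\subseteq[-R,R]$ for all $t\in J$. We argue for each $R$ on this event. Put
\[
\alpha_n(t)=\log_2\frac{2R}{g_n(t)},\qquad\beta_n(t)=\alpha_1(t)+\dots+\alpha_n(t)\ge n\log_2n .
\]
If $g_{n+1}(t)>0$, then
\begin{equation}\label{round}
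\xi_t\in O(n,b,a)\quad\text{for some }a\le\alpha_{n+1}(t)\text{ and }\beta_n(t)-n\le b\le\beta_n(t).
\end{equation}

\begin{proposition}\label{p:double}
Almost surely there are $C$ and $n_0$ such that
\[
\alpha_{n+1}(t)\ge\beta_n(t)-C\sqrt{n\beta_n(t)}
\]
for all $n\ge n_0$ and all $t\in J$ with $g_n(t)>0$.
\end{proposition}
\begin{proof}
Choose $C_1$ so that $C_R^n(1+b/n)^n\le b^{-3}(2+b/n)^{C_1n}$ for all $n,b\ge1$. Call $(n,b,a)$ bad if $a\le b-C_1n\log_2(2+b/n)$. By Lemmas \ref{l:upper} and \ref{l:volume}, the $\pr_m$-measures of the events that $O(n,b,a)$ is visited during $[0,\tau]$, summed over bad triples with $n\ge4$, total at most
\[
C\sum_{n\ge4}\ \sum_{b\ge n\log_2(n/2)}b^{-3}<\infty .
\]
By the Borel--Cantelli lemma and Lemma \ref{l:equiv}, almost surely no bad family with large $n$ is visited during $J$. Now use \eqref{round} and the bound $n\log_2(2+\beta/n)\le C\sqrt{n\beta}$ for $\beta\ge n$.
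\end{proof}

\subsection{Size of the point set, Theorems \ref{t:loglog}, \ref{t:spec} and \ref{t:wiener}}
\begin{proof}[Proof of Theorem \ref{t:loglog}]
(i) Put $\beta_n^*=\inf_{t\in J}\beta_n(t)$. Proposition \ref{p:exist} with $q=2$ shows that $\beta_n^*=O(2^n)$ on $E$. Let $\eta_n=C\sqrt{n/\beta^*_n}$, which tends to zero because $\beta_n^*\ge n\log_2n$. For large $n$, Proposition \ref{p:double} gives $\alpha_{n+1}(t)\ge(1-\eta_n)\beta_n(t)$ for all $t\in J$. Hence
\[
\beta^*_{n+1}\ge(2-\eta_n)\beta_n^* .
\]
So $\beta_n^*$ grows at least geometrically and $\sum_n\eta_n<\infty$. The sequence $2^{-n}\beta_n^*$ is therefore eventually non-decreasing up to a convergent product, and it has a limit $\Lambda\in(0,\infty)$. Evaluating at a time that nearly minimizes $\beta_{n+1}$ gives the upper bound in
\[
(1-\eta_n)\beta_n^*\le\inf_{t\in J}\alpha_{n+1}(t)\le\beta^*_{n+1}+1-\beta_n^* .
\]
Both bounds are asymptotic to $\Lambda2^n$, which proves (i).

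(ii) If $g_n(t)>\delta$, then $N_\delta(t)\ge n+1$. Conversely, the $n$ longest gaps cut $\xi_t\cap I$ into at most $n+1$ pieces. Since $\xi_t$ is Lebesgue null, each piece has diameter at most $\sum_{k>n}G_k$. So $N_\delta(t)\le n+1$ for all $t\in J$ once this sum is less than $\delta$. Both bounds in (ii) now follow from (i).

(iii) For any $\lambda>0$ and $q>1$, the substitution $x=\exp(-\lambda q^y)$ shows that \eqref{test} is equivalent to $\sum_n\psi(\exp(-\lambda q^n))<\infty$. If it holds, then $\sum_n\psi(G_n)<\infty$ by (i). If it fails, Proposition \ref{p:exist} with integers $q\to\infty$ shows that the sum is infinite on a set of dimension at least $1/2$. At those times $\xi_t$ has a cluster point, so the dimension is at most $1/2$ by \cite[Theorem 1]{Kou1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:spec}]
Proposition \ref{p:exist} gives the lower bound and nonemptiness for the first set, which is contained in the second. Let $t$ be in the second set, and let $q<q'<q''$. Since $\beta_n\le n\alpha_n$, we have $\liminf_n\beta_n(t)^{1/n}\le q$. So $\alpha_{n+1}(t)\le(q'-1)\beta_n(t)$ for infinitely many $n$. By \eqref{round}, for infinitely many $n$ the set $\xi_t$ lies in some $O(n,b,a)$ with $a\le(q''-1)b$. Let $\A$ be the family of sets with this property.

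For $1<\gamma<q''/(q''-1)$, Lemma \ref{l:volume} gives
\[
\sum_{a\le(q''-1)b}r_a^{-\gamma}m\big(O(n,b,a)^{r_a}\big)\le C\,C_R^n(1+b/n)^n\,2^{-b(1-(\gamma-1)(q''-1))}.
\]
For $b\ge n\log_2(n/2)$ we have $C_R^n(1+b/n)^n=2^{o(b)}$, uniformly as $n\to\infty$. So the right side is summable over these $n$ and $b$, and $M_\gamma(\A)=0$. Theorem \ref{t:dim} bounds the dimension by $1-\gamma/2$. Letting $q''\downarrow q$ and $\gamma\uparrow q/(q-1)$, we obtain $(q-2)/(2(q-1))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:wiener}]
The series \eqref{wiener} is $\sum_n\ep_n^2/\pi_n$. Suppose that it converges. Then
\[
\ep_{n+1}/\ep_n\le C2^n(n+1)!\,\ep_1\cdots\ep_{n-1},
\]
which is summable because $\ep_k\le16^{1-k}\ep_1$. So Lemma \ref{l:insert} applies with $S=[0,1]\subseteq W_1$ and gives $\sup_n\|f_n\|_{(0)}<\infty$. By Lemmas \ref{l:lower} and \ref{l:equiv}, the family $\A(S,\ep)$ is visited with positive probability.

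Suppose that the series diverges. Let $O$ be the family of compact subsets of $[-R,R]$ with the prescribed gaps, and put $r_n=\ep_n/8$. For $k\le n$, the length of the $k$-th largest gap of a member of $O^{r_n}$ lies in a fixed interval of length $\ep_k+\ep_n/2$. All its other gaps are shorter than $\ep_n$. Summing over the number $i$ of these other gaps, we get for large $n$
\begin{align*}
m(O^{r_n})&\le C_R\sum_{i\ge0}2^{n+i}\frac{(n+i)!}{i!}\ep_n^i\prod_{k\le n}\Big(\ep_k+\frac{\ep_n}2\Big)\\
&=C_R\,\pi_n(1-2\ep_n)^{-n-1}\prod_{k\le n}\Big(1+\frac{\ep_n}{2\ep_k}\Big)\le C\pi_n .
\end{align*}
Thus $m(O^{r_n})\to0$ and $\sum_nr_n^2/m(O^{r_n})=\infty$. By Lemma \ref{l:upper} (ii) and Lemma \ref{l:equiv}, $O$ is almost surely not visited at a positive time. Since $R$ is arbitrary, the proof is complete.
\end{proof}

\end{document}
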